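\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{quest}{Question}[section]
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\newcommand{\q}{\mathbf q}
\newcommand{\s}{\mathbf s}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\eps}{\epsilon}
\begin{document}
\title{Simplicial volume and untying connected sums by twists}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
A twist of order $n$, or generalized crossing change, adds $n$ full twists to two oppositely oriented strands of a knot. We study sequences of $m$ twists in which every sum of some of the orders is either zero or at least $Cm$ in absolute value, where $C$ is a universal constant. If such a sequence unties a connected sum, its twists may be shared out between the summands. In particular, it cannot untie a sum of more than $m$ non-trivial knots. We also show that common summands cancel, and that mutant knots are untied by twists of the same orders. The knots and the twisting circles are arbitrary. Ordinary crossing changes are not covered.
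\end{abstract}
\maketitle

\section{Introduction}
A \emph{crossing disk} for an oriented knot $K\subset S^3$ is an embedded disk which $K$ pierces twice, in opposite directions. Its boundary $c$ is a \emph{crossing circle}. Surgery on $c$ with coefficient $-1/n$ turns $K$ into a knot $K(c,n)\subset S^3$, and is called a \emph{twist of order $n$}. For $\q=(q_1,\dots,q_m)\in\mathbb Z^m$, we write $K\to_\q K'$ if $K'$ is obtained from $K$ by $m$ successive twists whose orders are a permutation of $\q$. Twists which do nothing are allowed, so some entries of $\q$ may go unused. Let $U$ be the unknot, and let $u_q(K)\le\infty$ be the least number of twists of order $\pm q$ taking $K$ to $U$. Twists of order $\pm1$ are crossing changes, so $u_1$ is the unknotting number $u$. The twists of higher order go back to Fox \cite{Fox}; see also \cite{Prz,ABFR}.

\begin{quest}\label{q}
If $K\#L\to_\q U$, can $\q$ be divided into two parts which untie $K$ and $L$ separately? Is it at least true that a sum of $n$ non-trivial knots cannot be untied by fewer than $n$ twists?
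\end{quest}

For one crossing change, the answer is positive by Scharlemann's theorem \cite{Sch}. It is also positive for one twist of any order, as one sees by applying \cite{GL1} to the double branched cover, cf.\ \cite{Zh}. A single twist was studied further in \cite{ST,Ko}, and Gordon and Luecke proved that mutation preserves the property $u=1$ \cite{GL2}.

For several crossing changes, Brittenham and Hermiller showed that the first question has a negative answer \cite{BH1}, and more examples appear in \cite{BH2,DKT}. The second question is open for crossing changes already when $n=3$. Alishahi and Eftekhary \cite{AE} found a lower bound for $u$ which survives connected sum, namely the torsion order of knot Floer homology. Its value on a sum is the maximum of its values on the summands, so it does not count them. The number of generators of the Alexander module does count summands in some cases, but it vanishes for many knots.

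In this paper, we use hyperbolic geometry to answer Question~\ref{q} for any number of twists, provided that their orders are generic.

\begin{thm}\label{main}
There is a universal constant $C$ with the following property. Call $\q\in\mathbb Z^m$ \emph{large} if, for every $I\subset\{1,\dots,m\}$, the sum $\sum_{i\in I}q_i$ is either zero or at least $Cm$ in absolute value. For every large $\q$ and all knots $K,K',L,J$:
\begin{enumerate}
\item $K\#L\to_\q U$ if and only if the entries of $\q$ can be divided into two tuples $\q',\q''$ with $K\to_{\q'}U$ and $L\to_{\q''}U$.
\item $K\#J\to_\q K'\#J$ if and only if $K\to_\q K'$.
\item If $K'$ is a Conway mutant of $K$, then $K\to_\q U$ if and only if $K'\to_\q U$.
\end{enumerate}
\end{thm}

For fixed $m$, the vectors which are not large lie on finitely many affine hyperplanes. These hyperplanes depend neither on the knots nor on the crossing circles.

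\begin{cor}\label{cor}
If $\q\in\mathbb Z^m$ is large and $K\to_\q U$, then $K$ has at most $m$ prime summands. Moreover, for all knots $K$ and $L$,
\[u_q(K\#L)=u_q(K)+u_q(L)\]
whenever either side is at most $q/C$.
\end{cor}

These results fall short of the classical problem. They say nothing about $u$ itself, for which (1) is false and the bound on the number of summands remains open. The threshold $Cm$ also grows with $m$, so we do not prove that $u_q$ is additive on all knots for any one value of $q$. On the other hand, we know of no earlier theorem of this kind for arbitrary knots and two or more twists.

We prove Theorem~\ref{main} by rearranging a given sequence of twists. Consider the amount by which the simplicial volume of a knot increases when a crossing circle is drilled out. For a twist of large order, this amount is small at one of its two ends. At that end, the circle is either a short geodesic or a meridian of a companion torus. Two circles of this kind give commuting twists, and exchanging them shows that the volume is almost convex along a suitably minimal sequence. If the sequence ends at the unknot, each circle must then be of this kind \emph{before} it is twisted. Such circles can be moved off decomposing spheres and Conway spheres.

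The scheme is a form of peak reduction, as in Whitehead's algorithm for free groups. Recognizing the core of a long surgery as a short geodesic is an idea of Thurston \cite{Th}, used for cosmetic surgeries in \cite{BHW}. The uniform estimates we need are due to Hodgson and Kerckhoff \cite{HK}, to Futer, Purcell and Schleimer \cite{FPS}, and to Agol and Lackenby \cite{Ag,La}.

Section~\ref{s2} locates a crossing circle in the JSJ decomposition and collects these estimates. The exchange of twists and the convexity of the volume are established in Section~\ref{s3}. Theorem~\ref{main} is proved in Section~\ref{s4}, and Section~\ref{s5} contains examples.

\section{Twisting along crossing circles}\label{s2}
Let $E(L)$ denote the exterior of a link $L$. For a compact orientable $3$-manifold $X$ bounded by tori, let $\Vol(X)$ be its relative simplicial volume, scaled to agree with the volume of hyperbolic manifolds. Set $V(L)=\Vol(E(L))$. We use the following standard facts \cite[Chapter 6]{Th}, \cite{So}.
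\begin{itemize}
\item $\Vol$ is additive under gluing along incompressible tori and vanishes on Seifert manifolds. Thus, for a non-split link, $V$ is the total volume of the hyperbolic JSJ pieces of the exterior. In particular, $V(K\#L)=V(K)+V(L)$.
\item $\Vol$ is subadditive under gluing along arbitrary tori. In particular, it does not increase under Dehn filling.
\item The set of finite sums of volumes of hyperbolic $3$-manifolds is well-ordered.
\end{itemize}
We also use that in an irreducible manifold bounded by tori, a connected orientable incompressible surface is $\partial$-incompressible unless it is a boundary parallel annulus.

A crossing circle $c$ is \emph{nugatory} if it bounds a disk in $E(K)$, in which case $K(c,n)=K$. Otherwise $X=E(K\cup c)$ is irreducible and has incompressible boundary. Let $\partial_c$ be the boundary torus of $X$ around $c$, with meridian $\mu$ and longitude $\lambda$, and set $\mu_n=\mu-n\lambda$. The filling $X(\mu_n)$ is $E(K(c,n))$. Its core, again denoted by $c$, is a crossing circle for $K(c,n)$, and the orders of successive twists along it add up.

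\begin{lem}\label{torus}
An incompressible torus $T\subset E(K)$ bounds a knotted solid torus containing $K$. The essential curves on $T$ which are unknotted in $S^3$ are the meridians of this solid torus. If such a meridian $c$ is a crossing circle, then $V(K\cup c)=V(K(c,n))=V(K)$ for all $n$.
\end{lem}
\begin{proof}
The torus $T$ bounds a solid torus in $S^3$. Since $T$ is incompressible in $E(K)$, this solid torus contains $K$ and is knotted. Every essential curve on $T$ other than a meridian is isotopic to the core or to a cable of the core, and so is knotted. Drilling out $c$ amounts to inserting the product of a pair of pants and a circle along $T$. Since $T$ induces the zero framing on $c$, twisting amounts to cutting along $T$ and regluing by a power of a Dehn twist. Neither operation changes $\Vol$.
\end{proof}

A non-nugatory crossing circle $c$ is called \emph{hyperbolic} if $\partial_c$ lies in a hyperbolic JSJ piece of $E(K\cup c)$, and \emph{toral} otherwise.

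\begin{lem}\label{toral}
A toral crossing circle is isotopic in $E(K)$ to a meridian on an incompressible torus.
\end{lem}
\begin{proof}
Let $N$ be the Seifert piece of $X=E(K\cup c)$ containing $\partial_c$. It is not a solid torus and it contains no Klein bottle. It is not $T^2\times I$, because $K\cup c$ is not a Hopf link. Its base orbifold is therefore orientable, with negative Euler characteristic.

A crossing disk meets $X$ in a pair of pants $P$, which is incompressible since $\partial X$ is. Isotope $P$ to meet the JSJ tori minimally. The components of $P\cap N$ are then essential annuli and at most one pair of pants, and each is isotopic to a vertical or a horizontal surface. Let $Q$ be the component containing $\lambda$.

Suppose that $Q$ is horizontal. It is then a pair of pants, and it meets every boundary torus of $N$ in coherently oriented curves which are not fibers. A vertical annulus would intersect $Q$, so $P\cap N=Q$. It follows that the two curves of $\partial Q-\lambda$ both lie on the boundary torus of $N$ which separates $N$ from $K$. Being coherently oriented, they have the same linking number with $K$. But these linking numbers are $1$ and $-1$, a contradiction.

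So $Q$ is vertical and $\lambda$ is a fiber. The fibration then extends over $N(\mu)$ with $c$ as a regular fiber. If $N(\mu)$ were a solid torus, $c$ would be a $(p,r)$ cable of its core with $p\ge2$. Nearby fibers would have linking number $pr\ne0$ with $c$, which $\lambda$ does not. Hence $N(\mu)$ has incompressible boundary, and its boundary tori are incompressible in $E(K)$. The circle $c$ is isotopic to a fiber on one of them, and this fiber is a meridian by Lemma~\ref{torus}.
\end{proof}

Let $s$ be a non-zero homology class on a cusp of a hyperbolic manifold. Its \emph{normalized length} $L(s)$ is its length on a horospherical torus rescaled to have area one. For a collection $\s=(s_1,\dots,s_k)$ of classes on distinct cusps, set
\[\eps(\s)=\sum_i\frac{\pi^2}{L(s_i)^2}.\]
The remaining cusps are left unfilled. Filling along a non-primitive class gives an orbifold.

\begin{thm}[\cite{HK,FPS}]\label{HK}
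There are universal constants $A\ge1$ and $0<\eps_0\le\min\{\frac1{100},\frac1{2A}\}$ such that the following holds for every orientable hyperbolic $3$-manifold $N$ of finite volume.
\begin{enumerate}
\item If $\eps=\eps(\s)\le\eps_0$, then $N(\s)$ is hyperbolic and
\[|\vol(N)-\vol(N(\s))-\eps|\le A\eps^2.\]
If the classes are primitive, the cores of the filling are geodesics of total length at most $\eps$.
\item If $\Gamma\subset N$ is a geodesic link of total length $\ell\le\eps_0$, then $N-\Gamma$ is hyperbolic and the meridians of $\Gamma$ satisfy $\eps\le2\ell$.
\end{enumerate}
\end{thm}

Hyperbolicity and the volume estimate in (1) come from \cite[Theorems 1.2 and 5.12]{HK}. The upper and lower bounds given there for the change of volume are explicit functions of $\eps$ alone, and both have the expansion $\eps+O(\eps^2)$. The other assertions follow from \cite[Theorem 5.1 and Corollary 6.13]{FPS}. Note also that distinct primitive closed geodesics of length at most $\eps_0$ are simple and disjoint, since they are cores of Margulis tubes.

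In the next two lemmas, $X$ is the exterior of a non-split link consisting of $K$ and some crossing circles. We only fill tori around crossing circles which lie in hyperbolic pieces of $X$, and $\eps$ is computed in these pieces.

\begin{lem}\label{drop}
\begin{enumerate}
\item If $\eps=\eps(\s)\le\eps_0$, the JSJ pieces of $X(\s)$ are obtained by filling those of $X$. The difference $d=\Vol(X)-\Vol(X(\s))$ satisfies $|d-\eps|\le A\eps^2$. In particular, $\eps/2\le d\le2\eps$.
\item If $s$ is a single slope and $d=\Vol(X)-\Vol(X(s))<\eps_0/8$, then $\eps(s)\le2d$.
\end{enumerate}
\end{lem}
\begin{proof}
For (1), apply Theorem~\ref{HK} to each piece. For (2), it is then enough to rule out $\eps(s)>\eps_0$. In that case, let $N$ be the piece carrying $s$, and let $k\ge2$ be the least integer with $\eps(ks)\le\eps_0$. Then $\eps(ks)\ge\eps_0/4$, so the orbifold $N(ks)$ is hyperbolic with volume at most $\vol(N)-\eps_0/8$. It has a finite manifold cover, which maps to the underlying manifold $N(s)$ with degree equal to the degree of the cover. Hence $\Vol(N(s))\le\vol(N)-\eps_0/8$. Subadditivity now gives $d\ge\eps_0/8$.
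\end{proof}

\begin{lem}\label{area}
Suppose that $\partial_c$ lies in a hyperbolic piece $N$ of $X$ and that $\eps(\mu)\le\eps_0$. Let $S\subset X$ be a connected incompressible planar surface with $p$ boundary curves on $\partial_c$, all of slope $\mu$, and with two, three or four other boundary curves. Then $p=0$.
\end{lem}
\begin{proof}
Suppose that $p\ge1$, and isotope $S$ to meet the JSJ tori in curves essential in both surfaces. Let $S'$ be the union of the components of $S\cap N$ which meet $\partial_c$. None of them is a boundary parallel annulus, as it would be all of $S$. So $S'$ is essential in $N$, and $|\chi(S')|\le|\chi(S)|\le p+2$.

By \cite[Theorem 5.1]{Ag} (see also \cite{La}), the total length of the boundary slopes of an essential surface $S'$ on an embedded cusp is at most $6|\chi(S')|$. The maximal cusp at $\partial_c$ has area at least $\sqrt3/2$, and $L(\mu)\ge10\pi$. The length of $\mu$ on this cusp thus exceeds $29$. We get $29p\le6(p+2)$, which is impossible.
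\end{proof}

\section{The cost of a crossing circle and exchanging two twists}\label{s3}
\begin{defn}
The \emph{cost} of a non-nugatory crossing circle $c$ for $K$ is
\[\delta(K,c)=V(K\cup c)-V(K)\ge0.\]
We say that $c$ is \emph{cheap} for $K$ if $\delta(K,c)<\eps_0/8$.
\end{defn}

Toral circles have cost zero, and twisting along them preserves $V$. By Lemma~\ref{drop} and Theorem~\ref{HK}, a cheap hyperbolic circle has $\eps(\mu)\le2\delta(K,c)$. It is isotopic to a geodesic of length at most $2\delta(K,c)$ in a hyperbolic piece of $E(K)$.

\begin{lem}\label{gain}
Let $0<\theta\le\eps_0$ and $|n|\ge30/\theta$. If $\delta(K,c)\ge\theta$, then $V(K(c,n))-V(K)\ge\theta/2$.
\end{lem}
\begin{proof}
The circle $c$ is hyperbolic, and $\eps(\mu)\ge\theta/2$ by Lemma~\ref{drop}(1). The slopes $\mu$ and $\mu_n$ intersect $|n|$ times, so $L(\mu)L(\mu_n)\ge|n|$. Therefore
\[\eps(\mu_n)\le\frac{\pi^4}{n^2\eps(\mu)}\le\frac{2\pi^4}{900}\,\theta<\frac\theta4 .\]
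Hence $\delta(K(c,n),c)\le\theta/2$. Finally, $V(K(c,n))-V(K)=\delta(K,c)-\delta(K(c,n),c)$.
\end{proof}

The following proposition is the main step of the paper. Set $B=2^{12}A$.

\begin{prop}\label{exchange}
Let $c$ and $c'$ be non-nugatory crossing circles for $K$ which are not isotopic in $E(K)$ as unoriented curves. Suppose that $c$ is hyperbolic and that
\[t=\delta(K,c)+\delta(K,c')<\eps_0/64.\]
Let $K_-=K(c,n)$ and $K_+=K(c',n')$. Then there is a knot $K^*$, obtained from $K_-$ by a twist of order $n'$ and from $K_+$ by a twist of order $n$, such that
\[V(K^*)<V(K)\qquad\text{or}\qquad V(K_-)+V(K_+)\ge2V(K)-Bt^2.\]
\end{prop}
\begin{proof}
We are free to isotope $c$ and $c'$ independently in $E(K)$, and we first choose their mutual position. Make $c$ a geodesic in a hyperbolic piece.

If $c'$ is hyperbolic, make it a geodesic as well. The two geodesics are distinct and have total length at most $2t$, so they are disjoint. By Theorem~\ref{HK}(2), the pieces of $M=E(K\cup c\cup c')$ are obtained by drilling those of $E(K)$, and the meridians satisfy $\eps(\mu)+\eps(\mu')\le4t$.

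If $c'$ is toral, place it on an incompressible torus $T$. We may assume that $T$ lies in a Seifert piece of $E(K)$, or in a collar of a JSJ torus or of the boundary. Then $T$ misses $c$ and is incompressible in $E(K\cup c)$. As in Lemma~\ref{torus}, $M=E(K\cup c\cup c')$ has the same hyperbolic pieces as $E(K\cup c)$.

In both cases $M$ is irreducible, and
\begin{equation}\label{e1}
\Vol(M)-V(K)\le8t.
\end{equation}

We claim that each of the two circles bounds a crossing disk which misses the other. Choose a crossing disk $D'$ for $c'$ with the fewest intersections with $c$. Suppose that $D'\cap M$ has a compressing disk $\Delta$. Since $\partial\Delta$ has linking number zero with $K$, the disk it bounds in $D'$ contains both or neither of the points of $K\cap D'$. Replace that disk by $\Delta$. In the first case, we find that $c'$ is nugatory. In the second case, we get a crossing disk with fewer intersections with $c$. So $D'\cap M$ is incompressible, and Lemma~\ref{area} gives $D'\cap c=\emptyset$.

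If $c'$ is hyperbolic, the same argument applies with the roles reversed. If $c'$ is toral, take a crossing disk $D$ for $c$. Both $D\cap E(K\cup c)$ and $T$ are incompressible in $E(K\cup c)$, so we may assume that they meet in curves essential on $T$. These curves lie on $D$ and are therefore unknotted. By Lemma~\ref{torus} they are meridians, and we may slide $c'$ along $T$ to miss them. This proves the claim.

By the claim, each circle remains a crossing circle, with the same longitude, after any twist along the other. Thus $M(\mu_i,\mu'_j)$ is the exterior of a knot $K_{i,j}$, and changing one index is a twist of the corresponding order. We have $K=K_{0,0}$, $K_-=K_{n,0}$ and $K_+=K_{0,n'}$. Set $K^*=K_{n,n'}$.

Suppose that $V(K^*)\ge V(K)$. Since $E(K^*)$ is a filling of $M(\mu_n)$, inequality \eqref{e1} gives
\[\Vol(M)-\Vol(M(\mu_n))\le\Vol(M)-V(K^*)\le8t<\eps_0/8.\]
Hence $\eps(\mu_n)\le16t$ by Lemma~\ref{drop}(2).

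If $c'$ is hyperbolic, we get $\eps(\mu'_{n'})\le16t$ in the same way. Lemma~\ref{drop}(1) then applies to all four fillings, and gives
\[\big|V(K_{i,j})-\Vol(M)+\eps(\mu_i)+\eps(\mu'_j)\big|\le A(32t)^2\qquad\text{for } i\in\{0,n\},\ j\in\{0,n'\}.\]
Consequently
\[V(K_-)+V(K_+)\ge V(K)+V(K^*)-4A(32t)^2\ge2V(K)-Bt^2.\]

If $c'$ is toral, Lemma~\ref{drop}(1) shows that the pieces of $E(K_-)$ are obtained by filling those of $E(K\cup c)$. So $T$ is incompressible in $E(K_-)$. Lemma~\ref{torus} gives $V(K^*)=V(K_-)$ and $V(K_+)=V(K)$, whence $V(K_-)+V(K_+)\ge2V(K)$.
\end{proof}

We can now fix the constant in Theorem~\ref{main}. Set
\[\eta=\min\Big\{\frac{\eps_0}{300},\frac1{32B}\Big\}\qquad\text{and}\qquad C=\frac{15}\eta .\]

A \emph{$\q$-path} is a sequence of knots $K_0,\dots,K_r$ with $K_k=K_{k-1}(c_k,n_k)$, where $n_k=\sum_{i\in I_k}q_i$ for pairwise disjoint non-empty sets $I_k\subset\{1,\dots,m\}$. There is a $\q$-path from $K$ to $K'$ precisely when $K\to_\q K'$. Note that if $\q$ is large, so are its subtuples and the tuple $(n_1,\dots,n_r)$.

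A $\q$-path is \emph{taut} if, among $\q$-paths with the same ends, it has the least $r$ and, subject to this, the least $\sum_kV(K_k)$. By well-ordering, knots joined by a $\q$-path are joined by a taut one. In a taut path no $c_k$ is nugatory and no $n_k$ is zero. Moreover, $c_k$ and $c_{k+1}$ are not isotopic in $E(K_k)$, since otherwise the two steps could be merged. Define the \emph{gain} of the $k$-th step by
\[g_k=V(K_k)-V(K_{k-1}).\]

\begin{thm}\label{convex}
Let $\q\in\mathbb Z^m$ be large, with $m\geq 1$, and set $\gamma=\eta/m$. Every taut $\q$-path has the following properties.
\begin{enumerate}
\item If $g_k<\gamma$, then $\delta(K_{k-1},c_k)<2\gamma$. If $g_k>-\gamma$, then $\delta(K_k,c_k)<2\gamma$.
\item If $g_k\ge\gamma$, then $g_l>0$ for all $l\ge k$. If $g_k\le-\gamma$, then $g_l<0$ for all $l\le k$.
\end{enumerate}
\end{thm}
\begin{proof}
The reverse of a taut $\q$-path is a taut $(-\q)$-path, so it suffices to prove the first statement in each part. Since $|n_k|\ge Cm=30/(2\gamma)$, part (1) is Lemma~\ref{gain} with $\theta=2\gamma$.

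For (2), suppose that $g_l>0$ and $g_{l+1}<\gamma$. Then $c_l$ is hyperbolic, and by (1)
\[t=\delta(K_l,c_l)+\delta(K_l,c_{l+1})<4\gamma<\eps_0/64.\]
Apply Proposition~\ref{exchange} to $K_l$, with $K_-=K_{l-1}$ and $K_+=K_{l+1}$. Replacing $K_l$ by $K^*$ gives another $\q$-path, in which the orders $n_l$ and $n_{l+1}$ are exchanged. By tautness, $V(K^*)\ge V(K_l)$. The proposition therefore gives
\[g_{l+1}\ge g_l-16B\gamma^2\ge g_l-\frac\gamma{2m}.\]
We have shown that $g_l>0$ implies $g_{l+1}\ge\min\{\gamma,\,g_l-\gamma/(2m)\}$. Starting from $g_k\ge\gamma$, induction gives $g_l\ge\gamma-(l-k)\gamma/(2m)>0$.
\end{proof}

\begin{cor}\label{cheap}
If $\q$ is large and a taut $\q$-path ends at the unknot, then $c_k$ is cheap for $K_{k-1}$ for every $k$.
\end{cor}
\begin{proof}
The last gain is not positive, because $V(U)=0$. By Theorem~\ref{convex}(2) every gain is less than $\gamma$, and Theorem~\ref{convex}(1) applies.
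\end{proof}

\section{The connected sum and mutation}\label{s4}
\begin{lem}\label{sphere}
Let $\Sigma$ be a sphere meeting $K$ transversely in two or four points, with $\Sigma\cap E(K)$ incompressible. Every cheap crossing circle $c$ is isotopic in $E(K)$ to the boundary of a crossing disk disjoint from $\Sigma$.
\end{lem}
\begin{proof}
We first move $c$ off $\Sigma$. If $c$ is hyperbolic, isotope it to minimize $|c\cap\Sigma|$. Suppose that $\Sigma\cap E(K\cup c)$ has a compressing disk. Its boundary bounds a disk in $\Sigma\cap E(K)$, and the two disks together bound a ball in $E(K)$. An isotopy across this ball reduces $|c\cap\Sigma|$, a contradiction. So Lemma~\ref{area} applies and gives $c\cap\Sigma=\emptyset$.

If $c$ is toral, place it on an incompressible torus $T$, and isotope $T$ so that the curves of $T\cap\Sigma$ are essential on $T$. They lie on a sphere, so they are unknotted and hence are meridians. We may then slide $c$ along $T$ to miss them.

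Now consider all crossing disks in general position whose boundary is isotopic to $c$ and misses $\Sigma$. Let $D$ be one which meets $\Sigma$ in the fewest circles. No circle of $D\cap\Sigma$ surrounds both points of $D\cap K$. Otherwise the disk it bounds in $D$, slightly shrunk, would be a better choice than $D$.

If a circle of $D\cap\Sigma$ surrounds neither point, then by incompressibility it bounds a disk in $\Sigma$ which misses $K$. If it surrounds one point, its linking number with $K$ is odd, so it bounds a disk in $\Sigma$ which meets $K$ once. Suppose that $D\cap\Sigma\ne\emptyset$. Inside one of these disks, choose an innermost circle of $D\cap\Sigma$, bounding $\Delta\subset\Sigma$. Both $\Delta$ and the disk bounded by $\partial\Delta$ in $D$ meet $K$ at most once. By linking numbers, they meet it equally often. Replacing the second disk by a push-off of $\Delta$ gives a crossing disk with fewer intersection circles, a contradiction.
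\end{proof}

A sphere meeting $K$ twice always satisfies the hypothesis of Lemma~\ref{sphere}. It follows that
\begin{equation}\label{e2}
\text{a twist along a cheap circle for $K\#L$ is a twist, of the same order, on $K$ or on $L$.}
\end{equation}
Conversely, a twist on a summand is a twist on the sum. This gives the ``if'' statements in parts (1) and (2) of Theorem~\ref{main}, and we turn to the converses.

\begin{proof}[Proof of Theorem~\ref{main}(1)]
Choose a taut $\q$-path from $K\#L$ to $U$. By Corollary~\ref{cheap} and repeated use of \eqref{e2}, its steps divide into a path from $K$ to some $\bar K$ and a path from $L$ to some $\bar L$, with $\bar K\#\bar L=U$. Both $\bar K$ and $\bar L$ are then trivial. The unused entries of $\q$ may be assigned to either summand.
\end{proof}

Corollary~\ref{cor} follows by induction on the number of summands, since every non-trivial summand needs at least one twist. For its second statement, note that a tuple of at most $q/C$ entries equal to $\pm q$ is large.

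\begin{proof}[Proof of Theorem~\ref{main}(2)]
By a counterexample we mean a large $\q\in\mathbb Z^m$, knots $K,K',J$, and a $\q$-path from $K\#J$ to $K'\#J$, such that $K\to_\q K'$ fails. Suppose that one exists, and consider those with the least $m$. Unique factorization of oriented knots shows that $m\ge1$. Each such path has exactly $m$ steps, since otherwise the tuple of its orders would give a counterexample with smaller $m$.

Let $p(\cdot)$ denote the number of prime summands. Among these counterexamples, choose one for which the pair
\[\mathcal V=\sum_{k=1}^m\big(V(K_{k-1})+V(K_k)\big),\qquad\mathcal P=\sum_{k=1}^m\big(p(K_{k-1})+p(K_k)\big)\]
is lexicographically least. Its path is taut.

Call $j\in\{0,\dots,m\}$ a \emph{turning point} if $g_k<\gamma$ for all $k\le j$ and $g_k>-\gamma$ for all $k>j$. By Theorem~\ref{convex}(2), the largest $j$ satisfying the first condition is a turning point. We claim that every turning point satisfies
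\begin{equation}\label{e3}
j\,p(K)+(m-j)\,p(K')=0.
\end{equation}

By Theorem~\ref{convex}(1), we may apply \eqref{e2} to the first $j$ steps, and to the last $m-j$ steps read backwards. The first $j$ steps divide into paths $K\rightsquigarrow\bar K$ and $J\rightsquigarrow\bar J$. The others divide into paths $\bar K'\rightsquigarrow K'$ and $\bar J'\rightsquigarrow J$. Here $\bar K\#\bar J=K_j=\bar K'\#\bar J'$. By unique factorization, there are knots $G,H,F,F'$ with
\[\bar J=F\#G,\qquad\bar J'=F'\#G,\qquad\bar K=F'\#H,\qquad\bar K'=F\#H.\]
The concatenation $\bar J'\rightsquigarrow J\rightsquigarrow\bar J$ is a path from $F'\#G$ to $F\#G$. Let $\q'$ be the tuple of its orders. If $F'\to_{\q'}F$, then
\[K\rightsquigarrow F'\#H\rightsquigarrow F\#H\rightsquigarrow K'\]
shows that $K\to_\q K'$, which is false. So the new path is again a counterexample, and by minimality it has $m$ steps. The original path therefore never changes $K$ or $K'$. Its steps are those of the new path, with the summand $K$ added to $j$ of them and $K'$ added to the others. Passing to the new path thus lowers $\mathcal V$ by $2jV(K)+2(m-j)V(K')$, and lowers $\mathcal P$ by $2jp(K)+2(m-j)p(K')$. Minimality gives \eqref{e3}.

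The knots $K$ and $K'$ are not both trivial. So \eqref{e3} shows that there is exactly one turning point, and that it is $0$ or $m$. Reversing the path if necessary, assume that it is $m$. Then $K=U$ and all gains are less than $\gamma$. Since $m-1$ is not a turning point, $g_m\le-\gamma$. By Theorem~\ref{convex}(2), all gains are negative. This gives $V(K'\#J)<V(J)$, which is absurd.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(3)]
Let $K'$ be obtained from $K$ by rotating a tangle bounded by a sphere $\Sigma$, and suppose that $K\to_\q U$. We show that $K'\to_\q U$ by induction on $m$. Note that this property does not depend on the orientation of the knot.

Suppose first that $\Sigma\cap E(K)$ is compressible. This includes the case $K=U$. Rotating either of the two tangles gives the same unoriented knot, so we may assume that the compressing disk lies in the rotated one. This tangle is then a rational tangle with local knots $F_1$ and $F_2$ tied in its strings. Rational tangles are invariant under the rotation. Hence $K=F_0\#F_1\#F_2$ for some knot $F_0$, and $K'$ is the sum of the same knots with possibly different orientations. Part (1) gives $K'\to_\q U$.

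Otherwise $K$ is non-trivial, and we consider the first step of a taut $\q$-path from $K$ to $U$. By Corollary~\ref{cheap} and Lemma~\ref{sphere}, its crossing disk may be taken to lie on one side of $\Sigma$. On each side, mutation either keeps the orientations of both strings or reverses both. So the corresponding disk is a crossing disk for $K'$. Twisting along the two disks with the same order gives two mutant knots. The first of them is untied by the remaining entries of $\q$, and by induction so is the second.
\end{proof}

\section{Examples and applications}\label{s5}
\begin{example}
Let $J$ be a non-trivial slice knot. Plumb an untwisted annulus tied in $J$ to an unknotted annulus with $q\geq 1$ full twists, and let $W_q$ be the boundary. For $q=1$ this is an untwisted Whitehead double. The knot $W_q$ is a non-trivial satellite, it is slice, and its Alexander polynomial is $1$. Untwisting the second annulus shows that $u_q(W_q)=1$.

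Consider the sum $nW_q$ of $n$ copies. Its Alexander module and its concordance invariants are those of the unknot, and the torsion order of \cite{AE} does not depend on $n$. Nevertheless, Corollary~\ref{cor} gives
\[u_q(nW_q)=n\qquad\text{for } n\le q/C.\]
More generally, $u_q(K\#nW_q)=u_q(K)+n$ for every knot $K$ for which either side is at most $q/C$.
\end{example}

\begin{example}
Let $K$ be a non-trivial torus knot, or a hyperbolic knot with no closed geodesic shorter than $1/400$. Every incompressible torus in $E(K)$ is boundary parallel, and its meridians have linking number $\pm1$ with $K$. So $K$ has no toral crossing circle. A cheap hyperbolic circle would be a geodesic of length less than $\eps_0/4\le1/400$. Thus $K$ has no cheap crossing circle, and by Corollary~\ref{cheap} no large $\q$ unties it. In particular, $u_q(K)>q/C$ for every $q$. By Theorem~\ref{main}(1), this bound survives connected sum:
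\[u_q(K\#L)>q/C\qquad\text{for every knot }L.\]
\end{example}

\begin{remark}
The size of the orders is used only in Lemma~\ref{gain}. For an ordinary crossing change, the slopes $\mu$ and $\mu_{\pm1}$ may both be short, and then the circle is cheap at neither end. The number of twists enters the threshold only through the accumulation of the errors $Bt^2$ in the proof of Theorem~\ref{convex}.
\end{remark}

\end{document}
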